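\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Log}{Log}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\NN}{\mathscr N^{(1)}}
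\newcommand{\UU}{\mathscr U^{(1)}}

\title[Complete reducibility of finite groups of Lie type]
{Complete reducibility of finite groups of Lie type, good $A_1$ subgroups, and distinguished unipotent elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group in characteristic $p\ge5$. By a theorem of Serre, the connected reductive subgroups of $G$ are $G$-completely reducible once $p$ exceeds the rank of each simple factor. We prove that the same bound works for finite groups of Lie type in characteristic $p$, embedded in $G$ as abstract groups. We exclude only factors of $G$ of type $A_{p-1}$, the group $\SL_2(p)$, for which the statement is false, and the group $\SU_3(p)$. We also prove that, for any good $p\ge 5$, a subgroup of Lie type over a field larger than $\F_p$ is $G$-irreducible if it contains a distinguished unipotent element of order $p$. This yields a uniform proof of Korhonen's theorem for $p\ge5$, and removes the extra hypotheses from the finite version due to Bate, B\"ohm, Martin and R\"ohrle. The main step builds commuting good $A_1$ subgroups out of an abstract homomorphism $\SL_2(q)\to G$.
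\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $k$ be an algebraically closed field of characteristic $p\ge5$, and let $G$ be a connected reductive group over $k$. A subgroup of $G$ is \emph{$G$-irreducible} ($G$-ir) if no proper parabolic subgroup contains it. It is \emph{$G$-completely reducible} ($G$-cr) if each parabolic subgroup containing it has a Levi subgroup containing it \cite{serre2}. Write $a(G)$ for one plus the largest rank of a simple factor of $G$. The basic criterion for complete reducibility rests on work of Jantzen \cite{jantzen0} and McNinch \cite{mcninch0} for the classical types, and of Liebeck and Seitz \cite{LS96} for the exceptional ones.

\begin{thm}[{\cite[Thm.~4.4]{serre2}}]\label{thm:serre}
If $p\ge a(G)$, then every connected reductive subgroup of $G$ is $G$-completely reducible.
\end{thm}

Our main result is the counterpart for finite groups of Lie type. Let $H$ be a simply connected simple algebraic group, let $q=p^f$, and let $\sigma$ be the Frobenius endomorphism of an $\F_q$-structure on $H$. We write $H(q)=H_\sigma$, so twisted groups are included. We may take $\sigma$ to be the product of $\sigma_p^f$ and a graph automorphism commuting with $\sigma_p$, where $\sigma_p$ is the standard $p$-power Frobenius map. A homomorphism $H(q)\to G$ is a homomorphism of abstract groups. Its image is not assumed to lie in any proper connected subgroup.

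\begin{thm}\label{thm:main}
Suppose that $p\ge a(G)$ and that $G$ has no simple factor of type $A_{p-1}$. Let $\Gamma=H(q)$ be different from $\SL_2(p)$ and $\SU_3(p)$, and let $\rho\colon\Gamma\to G$ be a homomorphism.
\begin{itemize}
\item[(i)] The group $\rho(\Gamma)$ is $G$-completely reducible.
\item[(ii)] There are homomorphisms of algebraic groups $\psi_0,\dots,\psi_{f-1}\colon H\to G$, with pairwise commuting images, such that
\[
\rho(g)=\psi_0(g)\,\psi_1(\sigma_p g)\cdots\psi_{f-1}(\sigma_p^{f-1}g)\qquad(g\in\Gamma),
\]
and such that $S=\psi_0(H)\cdots\psi_{f-1}(H)$ lies in every parabolic subgroup containing $\rho(\Gamma)$.
\end{itemize}
\end{thm}

For $G$ of type $E_7$ or $E_8$ the condition is $p\ge11$, and for $E_6$ it is $p\ge7$. For $F_4$ and $G_2$ all $p\ge5$ are allowed.

\begin{rem}\label{rem:sharp}
The bound cannot be lowered to $a(G)-1$. Indeed, on the Weyl module of highest weight $p$, the elements of order $p$ in $\SL_2(q)$ have a Jordan block of size $p$, while the composition factors have dimensions $p-1$ and $2$. This gives a non-$G$-cr subgroup of $G=\SL_{p+1}$ for every $q$. The group $\SL_2(p)$ is a true exception: it has a reducible module of dimension $p-1$ on which the elements of order $p$ have a single Jordan block. We do not know whether $\SU_3(p)$ has to be excluded; our argument does not cover it.
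\end{rem}

For classical $G$, part (i) overlaps substantially with known semisimplicity theorems for small modules \cite{jantzen0,mcninch1,guralnick,GHT}, the last two of which also treat other finite groups. For exceptional $G$, earlier work looks for a connected overgroup of $\rho(\Gamma)$. Seitz and Testerman \cite{ST90} found one for large $p$; the bound $p>113$ covers all exceptional types. Liebeck and Seitz \cite{LS98} found one for large $q$. For them $q>9$ usually suffices, but for $\PSL_2(q)$ in $E_8$ they need $q>2624$ (see \cite{lawther}). Craven \cite{craven} studied the maximal subgroups with socle $\PSL_2(q)$ in types $F_4$, $E_6$ and $E_7$, with the aid of a computer, and left $E_8$ aside. We know of no earlier result giving complete reducibility under the bound $a(G)$ in all types.

We turn to distinguished unipotent elements, that is, those centralised by no non-central torus of $G$. Korhonen \cite{korhonen} proved by a case analysis that, in good characteristic, a connected reductive subgroup containing a distinguished unipotent element $u$ of order $p$ is $G$-ir. Bate, B\"ohm, Martin and R\"ohrle \cite[Thm.~1.2]{BBMR} gave a uniform proof under an extra hypothesis $(\dagger)$ on Springer maps. They also treated the fixed points of a Frobenius map on such a subgroup, assuming $(\dagger)$ and, in exceptional types, $q>7$ \cite[Thm.~1.6]{BBMR}. We need none of these assumptions, and for $q>p$ we do not need the connected overgroup either.

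\begin{thm}\label{thm:dist}
Suppose $p$ is good for $G$. Let $\rho\colon H(q)\to G$ be a homomorphism whose image contains a distinguished unipotent element $u$ of $G$. Then the image is $G$-irreducible in each of the following cases:
\begin{itemize}
\item[(i)] $u$ has order $p$ and $q>p$;
\item[(ii)] $u$ has any order, and the hypotheses of Theorem~\ref{thm:main} hold.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:korhonen}
Suppose $p$ is good for $G$. Let $K$ be a connected reductive subgroup of $G$, and let $\sigma$ be the identity or a $q$-Frobenius endomorphism of $K$, where $q=p$ is allowed. If $K_\sigma$ contains a distinguished unipotent element of $G$ of order $p$, then $K_\sigma$ is $G$-irreducible.
\end{cor}

The case $\sigma=\mathrm{id}$ is Korhonen's theorem for $p\ge5$. The closest precursors of Theorem~\ref{thm:dist} concern subgroups $\PSL_2(q)$ containing a semiregular element \cite{ST97}, and subgroups $\PSL_2(p)$ of exceptional groups containing a regular element \cite{BT}. The example in Remark~\ref{rem:sharp} shows that $\SL_2(p)$ has to be excluded here too.

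The group $S$ in Theorem~\ref{thm:main} is canonical, which is the property needed in the study of maximal subgroups (compare \cite[Ch.~3]{craven}).

\begin{cor}\label{cor:stable}
In Theorem~\ref{thm:main}, suppose $G$ is simple, $\rho$ is non-trivial, and the Dynkin types of $H$ and $G$ differ. Then $S$ is a proper connected semisimple subgroup of $G$ containing $\rho(\Gamma)$. It is stable under every automorphism and every Steinberg endomorphism of $G$ that stabilises $\rho(\Gamma)$.
\end{cor}

Our method is a form of saturation, an idea due to Nori \cite{nori} and Serre \cite{serre1} for large $p$. We use the exponential map supplied by Seitz's good $A_1$ subgroups \cite{seitz}. For $p$ below the Coxeter number this map need not respect sums or brackets. The point of the paper is that the errors can be controlled unless some $p$-nilpotent element has height $2p-3$ or $2p-2$. Neither value occurs under the hypotheses of Theorem~\ref{thm:main}, or in the centraliser of a distinguished element of order $p$.

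Section~\ref{sec:prelim} recalls the exponential map and bounds the heights. Section~\ref{sec:abelian} deals with abelian subgroups, Section~\ref{sec:rankone} with $\SL_2(q)$, and Section~\ref{sec:higher} with general $H(q)$. The results above are proved in Section~\ref{sec:proofs}. Apart from quoted theorems, the type of $G$ matters only in Lemma~\ref{lem:heights}(ii) and in one step concerning $\SL_p$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and reductions}\label{sub:red}
The group $H(q)$ is quasisimple with trivial Schur multiplier, as $p\ge5$ \cite[\S6.1]{GLS}. So a homomorphism $H(q)\to G$ lifts to the simply connected cover of the derived group of $G$. Complete reducibility and irreducibility can be tested on the simple factors of that cover \cite[Lem.~2.12]{BMR}, and so can the property of being distinguished.

Until the end of Section~\ref{sec:higher} we assume that \emph{$G$ is semisimple and simply connected, and $p$ is very good for $G$}. The latter means that $p$ is good and that no factor has type $A_{mp-1}$.

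Put $\g=\Lie(G)$, and write $gv$ for $\Ad(g)v$. Let $\UU=\{u\in G\mid u^p=1\}$ and $\NN=\{X\in\g\mid X^{[p]}=0\}$. In $\SL_2$ we put
\[
x(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad y(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
and we define $e_\pm\in\fsl_2$ by $x(t)=1+te_+$ and $y(t)=1+te_-$. Conjugation by $w$ exchanges $x(t)$ and $y(-t)$.

\subsection{Modules for $\SL_2$}\label{sub:sl2}
Let $L(n)$ be the simple $\SL_2$-module of highest weight $n$. By the linkage principle \cite[II.6]{jantzenbook}, there are no non-split extensions between $L(0)$ and $L(n)$ for $n\le2p-3$, and a module whose weights are all less than $p$ is semisimple.

If $n$ is the largest weight of a module, then the action of $x(t)$ on it is a polynomial in $t$ of degree exactly $n$. Indeed, the coefficient of $t^d$ raises weights by $2d$, so the degree is at most $n$. For $v$ of weight $n$ we have $x(t)wv=(-t)^ny(t^{-1})v$, which gives equality.

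\subsection{The exponential map}\label{sub:exp}
We use the following known facts.

\smallskip
(E1) Centralisers in $G$ of elements of $G$ and of $\g$ are smooth. There is a $G$-module $V$ whose trace form on $\g$ is non-degenerate. See \cite[I.5]{SS}.

\smallskip
(E2) There is a $G$-equivariant isomorphism from the nilpotent cone to the unipotent variety which maps $\Lie(R_u(B))$ onto $R_u(B)$ for each Borel subgroup $B$, and which restricts to a bijection $\exp\colon\NN\to\UU$ with the following property. For $0\ne X\in\NN$ there is a homomorphism $\beta\colon\SL_2\to G$ such that $\beta(x(t))=\exp(tX)$ and $d\beta(e_+)=X$, and such that $\tau_X(s)=\beta(\mathrm{diag}(s,s^{-1}))$ is a cocharacter associated to $X$. This $\beta$ is \emph{good}, meaning that its weights on $\g$ are at most $2p-2$. The group $\exp(kX)$ is the only one-dimensional connected unipotent overgroup of $\exp X$ that lies in a good $A_1$ subgroup. See \cite{seitz,mcninch2,sobaje}, and \cite[\S\S4.1,~5.2]{BBMR} for this formulation.

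\smallskip
(E3) Let $\g(j)$ be the weight spaces of $\tau_X$. Then $C_G(X)$ lies in the parabolic subgroup with Lie algebra $\g(\ge0)$. If $X$ is distinguished, then $\g(j)=0$ for odd $j$, we have $\dim\g(0)=\dim\g(\pm2)$, and the orbit of $X$ meets $\g(\ge2)$ in a dense set. See \cite[\S\S4,~5]{jantzen}.

\smallskip
Write $\log$ for the inverse of $\exp$. Three consequences will be used often.
\begin{itemize}
\item A vector of $\g$ commutes with $X\in\NN$ if and only if it is fixed by $\exp X$, and then it is fixed by $\exp(kX)$. This follows from (E1), since $C_G(X)=C_G(\exp X)$.
\item If $P$ is a parabolic subgroup, then $X\in\Lie(P)$ if and only if $\exp X\in P$.
\item The map $\ad X\colon\g(j)\to\g(j+2)$ is injective for $j\le-1$. By duality it is surjective for $j\ge-1$.
\end{itemize}

\subsection{Heights}
On any $G$-module we write $\exp(tX)=\sum_{d\ge0}t^dX^{(d)}$. The operator $X^{(d)}$ raises $\tau_X$-weights by $2d$. We have $X^{(c)}X^{(d)}=\binom{c+d}{c}X^{(c+d)}$, so $X^{(d)}=X^d/d!$ for $d<p$.

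The \emph{height} $\hgt(X)$ of $X\in\NN$ is the largest weight of $\tau_X$ on $\g$, with $\hgt(0)=0$. By \S\ref{sub:sl2} it is also the largest $d$ with $X^{(d)}\ne0$ on $\g$. Hence $\{X\in\NN\mid\hgt(X)\le n\}$ is closed.

\begin{lem}\label{lem:heights}
\begin{itemize}
\item[(i)] If $X\in\NN$ is distinguished, then every element of the centraliser $\fc_\g(X)$ lies in $\NN$ and has height at most $2p-4$.
\item[(ii)] If $p\ge a(G)$, then every element of $\NN$ has height at most $2p-4$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By (E3), the maps $\g(-2)\to\g(0)\to\g(2)$ given by $\ad X$ are bijective. So $\g(2p-2)=(\ad X)^p\g(-2)=0$, and $\hgt(X)\le2p-4$ because the grading is even. Also $\fc_\g(X)\subseteq\g(\ge2)$, which lies in the closure of the orbit of $X$.

(ii) We may assume $G$ is simple. Suppose $G$ is classical, and let $n_1\ge n_2\ge\cdots$ be the Jordan block sizes of $X\in\NN$ on the natural module, so $n_1\le p$. For $\SL_n$ we have $n\le p-1$, since $p$ is very good. For $\Sp_{2n}$ we have $2n\le2p-2$, and odd blocks come in pairs. In both cases $n_1\le p-1$, and the height is $2n_1-2\le2p-4$.

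In the orthogonal case the dimension is at most $2p-1$, and the height is the larger of $n_1+n_2-2$ and $2n_1-4$. Even blocks come in pairs. So $n_1+n_2\ge2p-1$ would require blocks $(p,p)$ or $(p,p-1,p-1)$, and neither fits.

For $G$ exceptional we must exclude the values $2p-3$ and $2p-2$. For $G_2,F_4,E_6,E_7,E_8$ the number $2p-3$ is at least $7,7,11,19,19$ respectively. The weighted Dynkin diagrams \cite[\S13.1]{carter} show that the only heights this large are
\[
G_2\colon10;\quad F_4\colon10,14,22;\quad E_6\colon14,16,22;\quad E_7\colon22,26,34;\quad E_8\colon22,26,28,34,38,46,58.
\]
All are even, and none equals $2p-2$ for a prime $p$.
\end{proof}

\begin{lem}\label{lem:cubic}
Let $X\in\NN$ have height at most $2p-4$. If $v\in\g$ and $(\ad X)^3v=0$, then $X^{(d)}v=0$ for all $d\ge3$.
\end{lem}

\begin{proof}
The claim is clear for $d<p$ and for $d>2p-4$. For the remaining $d$ we have $X^{(d)}=X^{(d-p)}X^{(p)}$, so it suffices to treat $d=p$. We may assume $X\neq0$ and $v\in\g(m)$ for some $m$.

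If $m\ge-3$, then $X^{(p)}v\in\g(\ge2p-3)=0$. If $m\le-5$, then $(\ad X)^3$ is injective on $\g(m)$, so $v=0$.

Let $m=-4$. The vector $v'=(\ad X)^2v$ has weight $0$ and commutes with $X$. So it is fixed by a Borel subgroup of $\beta(\SL_2)$, and hence by $\beta(\SL_2)$. By \S\ref{sub:sl2}, $\g$ is the direct sum of its $\beta(\SL_2)$-fixed points and a submodule without trivial composition factors. The latter contains the image of $\ad X$, so $v'=0$. As $(\ad X)^2$ is injective on $\g(-4)$, we get $v=0$.
\end{proof}

\section{Abelian subgroups of low height}\label{sec:abelian}

\subsection{Additivity of the exponential}
Let $U\subseteq G$ be an elementary abelian $p$-group. The elements of $\log U$ commute with one another, by \S\ref{sub:exp}. So their $k$-span $\fa(U)$ is a commutative subalgebra contained in $\NN$.

\begin{defn}
We call $U$ \emph{low} if every element of $\fa(U)$ has height at most $2p-4$.
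\end{defn}

By Lemma~\ref{lem:heights}, $U$ is low if it contains a distinguished element. It is always low if $p\ge a(G)$.

The next proof uses the projection onto $\g$ defined by the trace form, a device going back to Richardson (see \cite{BR}).

\begin{prop}\label{prop:add}
Let $U$ be low and put $\fa=\fa(U)$. Then $\exp(X+Y)=\exp X\exp Y$ for all $X,Y\in\fa$. Moreover, if $X_1,\dots,X_m\in\fa$ and $d_1+\dots+d_m>2p-4$, then
\begin{equation}\label{eq:vanish}
X_1^{(d_1)}\cdots X_m^{(d_m)}=0\quad\text{on }\g.
\end{equation}
\end{prop}

\begin{proof}
Let $V$ be as in (E1), and let $\pi\colon\End(V)\to\g$ be the $G$-equivariant orthogonal projection. Let $D\subseteq\End(V)$ be the algebra generated by $\exp\fa$. It is commutative, and contains $X^{(d)}$ for all $X\in\fa$ and $d\ge0$. The set
\[
J=\{a\in D\mid\pi(aD)=0\}
\]
is an ideal of $D$, and $\pi(J)=0$.

Let $X\in\fa$. The algebra $D$ is spanned by elements of $C_G(X)$, so its elements do not lower $\tau_X$-weights. For $d\ge p-1$ we therefore have $\pi(X^{(d)}D)\subseteq\g(\ge2p-2)=0$, that is, $X^{(d)}\in J$. In particular $X^{p-1}\in J$ for every $X\in\fa$. Since $(p-1)!$ is invertible, polarisation shows that every product of $p-1$ elements of $\fa$ lies in $J$.

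Put $\Log(g)=\sum_{j=1}^{p-1}(-1)^{j-1}(g-1)^j/j\in\End(V)$, and let $g=\exp X\exp Y$ with $X,Y\in\fa$. Modulo $J$ the usual identities for the exponential and logarithm series hold, so $\Log(g)\equiv X+Y$. Hence $\pi(\Log g)=X+Y$.

On the other hand $g^p=1$, so $g=\exp W$ for some $W\in\NN$. As a polynomial in $t$, $\Log(\exp tW)$ is congruent to $tW$ modulo $t^p$. Its coefficient of $t^d$ has $\tau_W$-weight $2d$, so for $d\ge p$ it is killed by $\pi$. Thus $\pi(\Log g)=W$, and $W=X+Y$.

The map $X\mapsto\Ad(\exp X)$ is polynomial on $\fa$. Its homogeneous part of degree $d$ is $X\mapsto X^{(d)}$, which vanishes for $d>2p-4$. The product in \eqref{eq:vanish} is the coefficient of $t_1^{d_1}\cdots t_m^{d_m}$ in $\Ad\exp(\sum t_iX_i)$, so it is zero.
\end{proof}

\subsection{Homomorphisms from $\F_q$}\label{sub:Fq}
Let $\kappa\colon(\F_q,+)\to G$ be a homomorphism with low image $U$. By Proposition~\ref{prop:add} the map $\log\circ\,\kappa$ is additive. So there are unique $E_i\in\fa(U)$, indexed by $i\in\mathbb Z/f$, and unique operators $\xi_j$ on $\g$ such that
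\[
\log\kappa(t)=\sum_{i=0}^{f-1}t^{p^i}E_i,\qquad\Ad\kappa(t)=\sum_{j=0}^{q-1}t^j\xi_j\qquad(t\in\F_q).
\]
The $E_i$ span $\fa(U)$. Let $s(j)$ be the sum of the base $p$ digits of $j$.

\begin{lem}\label{lem:xi}
\begin{itemize}
\item[(i)] $\xi_j\xi_l=\binom{j+l}{j}\xi_{j+l}$ whenever $j+l<q$.
\item[(ii)] $\xi_j=0$ if $s(j)>2p-4$.
\item[(iii)] $\xi_{p^i}=\ad E_i+E_{i-1}^{(p)}$ for $0\le i<f$.
\item[(iv)] If $v\in\g$ and $\xi_{p^i}^2v\in\fa(U)$, then $E_i^{(d)}v=0$ for all $d\ge3$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), compare coefficients in $\kappa(t+t')=\kappa(t)\kappa(t')$.

We have $\kappa(t)=\prod_i\exp(t^{p^i}E_i)$. So for $j\ge1$ the operator $\xi_j$ is the sum of the products $\prod_iE_i^{(d_i)}$ over the non-zero tuples $(d_i)$ with $\sum d_ip^i\equiv j\pmod{q-1}$. Such a tuple is turned into the digit sequence of $j$ by repeated cyclic carrying, and each carry lowers $\sum d_i$ by $p-1$. Now \eqref{eq:vanish} gives (ii). For $j=p^i$ it leaves only the tuples needing no carry or one carry, which gives (iii).

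For (iv), put $\xi=\xi_{p^i}$ and $c=E_{i-1}^{(p)}$. These operators commute, and both kill $\fa(U)$. Also $c^2=0$ by \eqref{eq:vanish}. Hence $(\ad E_i)^3v=(\xi-3c)\xi^2v=0$, and Lemma~\ref{lem:cubic} applies.
\end{proof}

\section{Good $A_1$ subgroups from $\SL_2(q)$}\label{sec:rankone}

Let $\rho\colon\SL_2(q)\to G$ be a homomorphism such that $\rho(x(\F_q))$ is low. We let $\SL_2(q)$ act on $\g$ through $\rho$. Define $E_i,\xi_j$ from $t\mapsto\rho(x(t))$ as in \S\ref{sub:Fq}, and define $F_i,\eta_j$ in the same way from $t\mapsto\rho(y(t))$. Then
\begin{equation}\label{eq:w}
wE_i=-F_i,\qquad wF_i=-E_i,\qquad w\eta_jw^{-1}=(-1)^j\xi_j.
\end{equation}
Composing $\rho$ with a field automorphism shifts the index $i$ cyclically. So anything proved for $i=0$ holds for every $i$.

The aim is to show that $E_i$ and $F_i$ generate a copy of $\fsl_2$ or are zero. Invariant $\fsl_2$-subalgebras are also used in \cite{ST97,BT,craven}; here they come from a single relation in $\SL_2(q)$.

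\begin{thm}\label{thm:sl2}
Suppose that $q>p$, or that $q=p$ and there is an $\SL_2(p)$-module homomorphism $\fsl_2\to\g$ taking $e_+$ to $E_0$. Then there are homomorphisms of algebraic groups $\beta_i\colon\SL_2\to G$ $(0\le i<f)$, with pairwise commuting images, such that
\[
\beta_i(x(t))=\exp(tE_i),\qquad\beta_i(y(t))=\exp(tF_i)\qquad(t\in k).
\]
In particular, $\rho(g)=\prod_i\beta_i(\sigma_p^ig)$ for $g\in\SL_2(q)$.
\end{thm}

\begin{proof}
\emph{Step 1: the basic relation.} Suppose first that $q>p$. For $t\in\F_q^\times$ and $s\in\F_q$ we have
\[
x(t)\,y(s)\,x(t)^{-1}=y(t^{-1})\,x(-t^2s)\,y(t^{-1})^{-1}.
\]
Apply $\log\circ\rho$ and take the coefficient of $s$. This gives $x(t)F_0=-t^2y(t^{-1})E_0$, that is,
\[
\sum_jt^j\xi_jF_0=-\sum_jt^{2-j}\eta_jE_0\qquad(t\in\F_q^\times).
\]
Since $s(q-1)\ge2p-2$, Lemma~\ref{lem:xi}(ii) gives $\xi_{q-1}=\eta_{q-1}=0$. Comparing characters of $\F_q^\times$, we obtain
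\begin{equation}\label{eq:bruhat}
\xi_2F_0=-E_0,\qquad\qquad\xi_jF_0=-\eta_{q+1-j}E_0\quad(3\le j\le q-2).
\end{equation}
If $q=p$, the given homomorphism takes $e_-=-we_+$ to $F_0$. So $\xi_2F_0=-E_0$ in this case as well.

In both cases $\xi_1^2F_0=-2E_0$. Lemma~\ref{lem:xi}(iv) now gives
\begin{equation}\label{eq:cubic}
E_i^{(d)}F_i=0\qquad\text{for all $i$ and all }d\ge3.
\end{equation}

\emph{Step 2: $[E_j,F_i]=0$ for $j\ne i$.} Let $f\ge3$ and $1\le j\le f-2$. Then
\[
s(q+1-p^j)=1+(f-j)(p-1)\ge2p-1.
\]
So $\xi_{p^j}F_0=0$ by \eqref{eq:bruhat} and Lemma~\ref{lem:xi}(ii). By Lemma~\ref{lem:xi}(iii), this says
\[
[E_j,F_0]=-E_{j-1}^{(p)}F_0.
\]
For $j=1$ the right side vanishes by \eqref{eq:cubic}. For larger $j$ it vanishes by induction, because $[E_{j-1},F_0]=0$ implies that $\exp(kE_{j-1})$ fixes $F_0$. Shifting indices in the case $j=1$ gives $[E_0,F_{-1}]=0$. Applying $w$, we get the remaining relation $[E_{-1},F_0]=0$.

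Let $f=2$, and put $v_0=[E_1,F_0]$ and $v_1=[E_0,F_1]$. By \eqref{eq:w} we have $wv_0=-v_1$. By Lemma~\ref{lem:xi}(iii) and \eqref{eq:cubic} we have $v_0=\xi_pF_0$. So $v_0=-\eta_lE_0$ by \eqref{eq:bruhat}, where $l=1+(p-1)p$. Applying $w$ and using Lemma~\ref{lem:xi}(i), we find
\[
v_1=\pm\xi_lF_0\in k\,\xi_1\xi_p^{p-1}F_0=k\,\xi_1\xi_p^{p-2}v_0.
\]
By symmetry $v_0\in k\,\xi_p\xi_1^{p-2}v_1$. Hence $v_0\in k\,\xi_1^{p-1}\xi_p^{p-1}v_0=k\,\xi_{q-1}v_0=0$, and then $v_1=0$.

\emph{Step 3: construction of $\beta_i$.} Write $E=E_0$, $F=F_0$ and $Z=[E,F]$. We have $E_{-1}^{(p)}F=0$, by Step 2 if $f\ge2$ and by \eqref{eq:cubic} if $f=1$. So $(\ad E)^2F=\xi_1^2F=-2E$. Together with \eqref{eq:cubic} this shows that $\exp(tE)$ acts by
\[
E\mapsto E,\qquad Z\mapsto Z-2tE,\qquad F\mapsto F+tZ-t^2E.
\]
Conjugating by $w$ gives the corresponding formulas for $\exp(tF)$. Thus the linear map $\fsl_2\to\g$ sending $e_+,[e_+,e_-],e_-$ to $E,Z,F$ intertwines $x(t)$ with $\hat x(t)=\exp(tE)$, and $y(t)$ with $\hat y(t)=\exp(tF)$, for all $t\in k$.

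In particular $n(t)=\hat x(t)\hat y(-t^{-1})\hat x(t)$ sends $E$ to $-t^{-2}F$. By equivariance of $\exp$,
\[
n(t)\,\hat x(s)\,n(t)^{-1}=\hat y(-t^{-2}s)\qquad(s\in k,\ t\in k^\times),
\]
and the same holds with $\hat x$ and $\hat y$ exchanged. Along with the additivity of $\hat x$ and $\hat y$, these are Steinberg's relations (A) and (B$'$). Over $\overline\F_p$ they imply the remaining relation (C), which says that $t\mapsto n(t)n(1)^{-1}$ is multiplicative \cite[\S6, Thm.~9]{steinberg}. By Zariski density (C) holds over $k$.

Relations (A), (B$'$) and (C) present $\SL_2(k)$ \cite[\S6]{steinberg}. So $x(t)\mapsto\hat x(t)$, $y(t)\mapsto\hat y(t)$ defines a homomorphism $\beta_0$. It is a morphism on the big cell, hence everywhere. The other $\beta_i$ are obtained by shifting indices.

For $i\ne j$, both $E_i$ and $F_i$ commute with both $E_j$ and $F_j$, so the images of $\beta_i$ and $\beta_j$ commute. The formula for $\rho$ holds on $x(\F_q)$ and $y(\F_q)$ by Proposition~\ref{prop:add}, and these generate $\SL_2(q)$.
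\end{proof}

\begin{cor}\label{cor:sl2}
Suppose $q>p$ and $\rho(x(\F_q))$ is low. Then $\rho(\SL_2(q_0))$ is $G$-completely reducible for every subfield $\F_{q_0}$ of $\F_q$.
\end{cor}

\begin{proof}
Let $q_0=p^{f_0}$. For each residue class $I$ modulo $f_0$, put $\beta_I=\prod_{i\in I}\beta_i$, $E_I=\sum_{i\in I}E_i$ and $F_I=\sum_{i\in I}F_i$, where $0\le i<f$. Then $\beta_I(x(t))=\exp(tE_I)$ and $\beta_I(y(t))=\exp(tF_I)$. By \S\ref{sub:sl2}, the weights of $\beta_I$ on $\g$ are at most $\hgt(E_I)\le2p-4$. The $\beta_I$ combine to a homomorphism $\Psi\colon A=\SL_2^{f_0}\to G$ whose image contains $\rho(\SL_2(q_0))$.

Let $P$ be a parabolic subgroup containing $\rho(\SL_2(q_0))$. The $E_I$ lie in the span of $\log\rho(x(\F_{q_0}))$, hence in $\Lie(P)$, and likewise the $F_I$. So $\Psi(A)\subseteq P$.

By \S\ref{sub:sl2} and the K\"unneth formula, $H^1(A,M)=0$ for every subquotient $M$ of the $A$-module $\g$. The group $R_u(P)$ has a $P$-stable central filtration whose quotients are vector groups isomorphic to subquotients of $\g$ \cite{ABS}. Climbing this filtration, we see that $\Psi$ is $R_u(P)$-conjugate to its projection to a Levi subgroup of $P$. So $\Psi(A)$ lies in a Levi subgroup of $P$.
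\end{proof}

\section{Groups of higher rank}\label{sec:higher}

In this section we assume $p\ge a(G)$, so that every elementary abelian $p$-subgroup of $G$ is low. We fix a homomorphism $\rho\colon\Gamma=H(q)\to G$, where $\Gamma$ is neither $\SL_2(p)$ nor $\SU_3(p)$.

\subsection{Long root elements}\label{sub:long}
Put $\h=\Lie(H)$. Let $\Omega$ be the set of non-zero $\F_q$-rational elements of $\h$ that lie in the Lie algebra of a long root subgroup. For $\omega\in\Omega$, let $x_\omega\colon k\to H$ be the parametrisation of that root subgroup with derivative $\omega$. The groups $x_\omega(\F_q)$ are the centres of the Sylow $p$-subgroups of $\Gamma$, and they generate $\Gamma$. For this and the other standard facts below, see \cite[Chs.~2,~3]{GLS} and \cite{ABS}.

Any two elements $\omega,\omega'\in\Omega$ are root vectors for a common maximal torus. So one of the following holds.
\begin{itemize}
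\item[(I)] The groups $x_\omega(k)$ and $x_{\omega'}(k)$ commute, and $[\omega,\omega']=0$.
\item[(II)] The element $\omega''=[\omega,\omega']$ lies in $\Omega$ and is in relation (I) with $\omega$ and $\omega'$. Moreover $x_\omega(t)x_{\omega'}(s)x_\omega(t)^{-1}=x_{\omega'}(s)x_{\omega''}(ts)$.
\item[(III)] There is a homomorphism $\theta\colon\SL_2\to H$ over $\F_q$ with $\theta(x(t))=x_\omega(t)$ and $\theta(y(t))=x_{\omega'}(ct)$ for some $c\in\F_q^\times$.
\end{itemize}
In case (III) we call $\omega$ and $\omega'$ \emph{opposite}. This happens if and only if $(\ad\omega)^2\omega'\ne0$, and if and only if the stabilisers of the lines $k\omega$ and $k\omega'$ are opposite parabolic subgroups. The group $\Gamma$ is transitive on pairs of opposite lines. Since the building of $\Gamma$ is thick, any two elements of $\Omega$ have a common opposite.

Define $E_i(\omega)\in\NN$ by
\[
\log\rho(x_\omega(t))=\sum_it^{p^i}E_i(\omega)\qquad(t\in\F_q).
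\]

\begin{lem}\label{lem:II}
In case \textup{(II)} we have $[E_j(\omega),E_i(\omega')]=\delta_{ij}E_i(\omega'')$ and
\[
\exp(tE_j(\omega))\,E_i(\omega')=E_i(\omega')+\delta_{ij}\,tE_i(\omega'')\qquad(t\in k).
\]
\end{lem}

\begin{proof}
Put $v=E_i(\omega')$. The group $x_{\omega'}(\F_q)x_{\omega''}(\F_q)$ is elementary abelian, so $\log\circ\rho$ is additive on it. Applying $\log\circ\rho$ to the relation in (II) gives
\[
\rho(x_\omega(t))\,v=v+t^{p^i}E_i(\omega'')\qquad(t\in\F_q).
\]
So the operators of \S\ref{sub:Fq} for $\kappa=\rho\circ x_\omega$ satisfy $\xi_{p^j}v=\delta_{ij}E_i(\omega'')$ and $\xi_{p^j}^2v=0$. By Lemma~\ref{lem:xi}(iv), $E_j(\omega)^{(d)}v=0$ for all $j$ and all $d\ge3$. Now Lemma~\ref{lem:xi}(iii) gives the bracket. The second formula follows because $E_j(\omega)$ commutes with $E_i(\omega'')$.
\end{proof}

\begin{lem}\label{lem:III}
In case \textup{(III)}, the homomorphism $\rho\circ\theta\colon\SL_2(q)\to G$ satisfies the hypothesis of Theorem~\ref{thm:sl2}.
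\end{lem}

\begin{proof}
We may assume $q=p$. We must find an $\SL_2(p)$-homomorphism $\fsl_2\to\g$ taking $e_+$ to $E_0(\omega)$. By transitivity it suffices to do this for one opposite pair.

The group $\Gamma$ contains $\SL_3(p)$ or $\Sp_4(p)$, with the transvections as long root elements of $\Gamma$. Indeed, $\Sp_{2n}(p)$ for $n\ge2$ and $\SU_n(p)$ for $n\ge4$ contain such an $\Sp_4(p)$. All the other groups under consideration contain such an $\SL_3(p)$.

Consider first $\SL_3(p)$, with matrix units $e_{ab}$, and let $\theta$ be the upper left block. It normalises the abelian groups $1+\F_pe_{13}+\F_pe_{23}$ and $1+\F_pe_{31}+\F_pe_{32}$, each of which is a natural module for $\SL_2(p)$. Taking logarithms gives two $\SL_2(p)$-homomorphisms $k^2\to\g$. Their bracket is a homomorphism $k^2\otimes k^2\to\g$. By Lemma~\ref{lem:II}, it takes the product of the highest weight vectors to $[E_0(e_{13}),E_0(e_{32})]=E_0(e_{12})$. That product generates a submodule isomorphic to $\fsl_2$, in which it corresponds to $e_+$.

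Now consider $\Sp_4(p)$. For $v\in\F_p^4$ let $T_v$ be the transvection $z\mapsto z+\langle z,v\rangle v$, and put $\Phi(v)=\log\rho(T_v)$. Let $\Pi$ be a totally isotropic plane. The $T_v$ with $v\in\Pi$ lie in an elementary abelian group isomorphic to $S^2\Pi$, in which $T_v$ corresponds to $v^2$. So $\Phi$ is a quadratic map on $\Pi$.

Write $\F_p^4=\ell\perp\ell'$ with $\ell$ and $\ell'$ non-degenerate planes. Let $g\colon\ell\to\ell'$ be a linear map that multiplies the form by $-1$. The graphs of $g$ and $-g$ are totally isotropic, and $v\perp gv$ for $v\in\ell$. Hence
\[
2\Phi(v)+2\Phi(gv)=\Phi(v+gv)+\Phi(v-gv)
\]
is a quadratic function of $v\in\ell$. Let $\gamma\in\Sp(\ell)$. Applying this to $g\gamma$ and to $g$, we see that $\Phi+\Phi\circ g\gamma$ and $\Phi\circ\gamma+\Phi\circ g\gamma$ are both quadratic on $\ell$. So $\Phi\circ\gamma-\Phi$ is quadratic on $\ell$.

The functions $\ell\to k$ that are homogeneous of degree $2$ form a principal series module for $\Sp(\ell)=\SL_2(p)$. Its quotient by the quadratic forms is simple of dimension $p-2$, so has no non-zero fixed vectors. Applying this to each coordinate of $\Phi$, we conclude that $\Phi$ is quadratic on $\ell$. It therefore defines the required homomorphism on $k\otimes S^2\ell\cong\fsl_2$.
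\end{proof}

\subsection{The graph of the extension}
For $\omega\in\Omega$ and $t\in k$ put
\[
r(\omega)=(\omega,E_0(\omega))\in\h\oplus\g,\qquad g_\omega(t)=\bigl(x_\omega(t),\exp(tE_0(\omega))\bigr)\in H\times G.
\]
Let $R$ be the $k$-span of the $r(\omega)$. It is stable under $\Gamma$, acting by $g\mapsto(g,\rho(g))$.

In case (III), let $\beta_i$ be the homomorphisms that Theorem~\ref{thm:sl2} attaches to $\rho\circ\theta$. The $\beta_i$ with $i\ne0$ fix $d\beta_0(\fsl_2)$ pointwise. Hence
\begin{equation}\label{eq:linear}
r(d\theta(n))=(d\theta(n),d\beta_0(n))\qquad\text{for all non-zero nilpotent }n\in\fsl_2(\F_q),
\end{equation}
since each such $n$ is $\SL_2(q)$-conjugate to a multiple of $e_+$. In particular $(d\theta,d\beta_0)(\fsl_2)\subseteq R$. In case (I), all the $E_i(\omega)$ and $E_j(\omega')$ commute. Combining these remarks with Lemma~\ref{lem:II}, we obtain the following for all $\omega,\omega'\in\Omega$.
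\begin{itemize}
\item[(a)] $[E_i(\omega),E_j(\omega')]=0$ if $i\ne j$.
\item[(b)] $R$ is a Lie subalgebra with $R=[R,R]$, and $(\ad r(\omega))^2R=kr(\omega)$.
\item[(c)] $g_\omega(t)$ acts on $R$ as $1+t\ad r(\omega)+\frac12t^2(\ad r(\omega))^2$. For $t\in\F_q$ this is also the action of $x_\omega(t)\in\Gamma$.
\end{itemize}
Thus $R$ is generated by extremal elements in the sense of \cite{CSUW}, and we use the grading attached to a pair of such elements.

\begin{lem}\label{lem:central}
The projection $R\to\h$ is surjective, and its kernel $N$ is central in $R$.
\end{lem}

\begin{proof}
The image is a $\Gamma$-stable subalgebra which is not central. The quotient of $\h$ by its centre is a simple $H$-module with restricted highest weight, so it is simple for $\Gamma$. Hence the image contains $[\h,\h]=\h$.

Let $\omega^+\in\Omega$. Choose $\theta$ as in (III) with $d\theta(e_+)=\omega^+$, and put $\omega^-=d\theta(e_-)$ and $r^\pm=r(\omega^\pm)$. By (c), $\SL_2$ acts on $R$ through $(\theta,\beta_0)$, extending the action of $\theta(\SL_2(q))\subseteq\Gamma$. Its weights lie between $-2$ and $2$, so $R$ is a direct sum of copies of $L(0)$, $L(1)$ and $L(2)$. Write $R(j)$ and $\h(j)$ for the weight spaces. By (b) we have $R(\pm2)=kr^\pm$. We claim that
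\begin{equation}\label{eq:dim}
\dim R(-1)\le m:=\dim\h(1).
\end{equation}

Let $Q$ be the group of $\F_q$-points of the unipotent radical of the stabiliser of $k\omega^+$ in $H$. It fixes $r^+$, and is transitive on the lines spanned by elements of $\Omega$ opposite to $\omega^+$. The quotient $\bar Q=Q/x_{\omega^+}(\F_q)$ is an $\F_q$-space of dimension $m$. For $s\in\F_q^\times$, the element $h(s)=\theta(\mathrm{diag}(s,s^{-1}))$ acts on $\bar Q$ as the scalar $s$, and on $x_{\omega^+}(\F_q)$ as $s^2$.

First we show that $R$ is spanned by the orbit $Qr^-$. Let $\omega\in\Omega$, and choose $\omega'$ opposite to both $\omega$ and $\omega^+$. The nilpotent elements of the $\fsl_2$ generated by $\omega$ and $\omega'$ form a conic with $q+1$ rational points. The linear map $(\ad\omega^+)^2$ is non-zero on $\omega'$, so at most two of these points fail to be opposite to $\omega^+$. The others span this $\fsl_2$. By \eqref{eq:linear}, $r(\omega)$ is a linear combination of their images under $r$, and these images are multiples of elements of $Qr^-$.

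Put $n=\ad r^+$ on $R$. The subspaces $R(\ge j)$ for $j=2,1,0,-1$ are
\[
\im n^2,\qquad\im n\cap\ker n,\qquad\im n+\ker n,\qquad\ker n^2,
\]
so $Q$ preserves them. The elements $h(s)$ act by scalars on the successive quotients. For $s\ne\pm1$ we have $Q=[Q,h(s)]$, so $Q$ acts trivially on these quotients. Therefore
\[
\lambda\colon Q\to R(\ge-1)/R(\ge0),\qquad\lambda(u)=ur^--r^-,
\]
is a homomorphism. It kills $x_{\omega^+}(\F_q)$ and satisfies $\lambda(h(s)uh(s)^{-1})=s\lambda(u)$. So it induces an $\F_q$-linear map on $\bar Q$, and its image spans a $k$-space of dimension at most $m$. Since $Qr^-$ spans $R$, that space is all of $R(\ge-1)/R(\ge0)$. This proves \eqref{eq:dim}.

It follows that $R(j)\to\h(j)$ is bijective for all $j\ne0$. So $\SL_2$ acts trivially on $N$, and $[r^+,N]=0$. As $\omega^+$ was arbitrary, $N$ is central.
\end{proof}

\begin{prop}\label{prop:lift}
There is a homomorphism of algebraic groups $\psi_0\colon H\to G$ such that $\psi_0(x_\omega(t))=\exp(tE_0(\omega))$ for all $\omega\in\Omega$ and $t\in k$.
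\end{prop}

\begin{proof}
Let $M\subseteq H\times G$ be the group generated by the $g_\omega(k)$. It is closed and connected. It is generated by images of $\SL_2$, so it is perfect. Its Lie algebra contains $R$, so by Lemma~\ref{lem:central} the projection $M\to H$ is surjective and separable.

Let $c$ be in the kernel of this projection. By (c), $c$ preserves $R$, and it acts trivially on $R/N=\h$. So $c-1$ maps $R$ into the central ideal $N$. As $c$ is a Lie algebra automorphism, it fixes $[R,R]=R$ pointwise. Hence $c$ fixes each $E_0(\omega)$, and so commutes with each $g_\omega(t)$. Thus the kernel is central in $M$.

In particular $R_u(M)$ is central. If it were non-trivial, some quotient of $M$ would be a central extension of the reductive group $M/R_u(M)$ by $\mathbb G_a$. Such an extension splits, because $H^2(M/R_u(M),k)=0$ \cite[II.4.11]{jantzenbook}. This is impossible for a perfect group.

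So $M$ is semisimple, and $M\to H$ is a separable isogeny. Since $H$ is simply connected, it is an isomorphism. Hence $M$ is the graph of the required homomorphism.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We return to an arbitrary connected reductive group $G$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses imply that $p$ is very good. By \S\ref{sub:red} we may assume that $G$ is semisimple and simply connected, so Section~\ref{sec:higher} applies.

The map $\sigma_p$ restricts to an automorphism of $\Gamma$. Applying Proposition~\ref{prop:lift} to $\rho\circ\sigma_p^{-i}$ gives homomorphisms $\psi_i\colon H\to G$ with
\[
\psi_i\bigl(\sigma_p^i(x_\omega(t))\bigr)=\exp\bigl(t^{p^i}E_i(\omega)\bigr)\qquad(\omega\in\Omega,\ t\in k).
\]
The groups $x_\omega(k)$ generate $H$, so $\psi_i(H)$ is generated by the groups $\exp(kE_i(\omega))$. By (a), the images of the $\psi_i$ commute pairwise. By Proposition~\ref{prop:add}, the formula $\rho(g)=\prod_i\psi_i(\sigma_p^ig)$ holds for $g\in x_\omega(\F_q)$. So it holds on $\Gamma$.

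Let $P$ be a parabolic subgroup containing $\rho(\Gamma)$. Then $\Lie(P)$ contains $\log\rho(x_\omega(\F_q))$, hence each $E_i(\omega)$. So $S\subseteq P$, which proves (ii). The group $S$ is connected and semisimple, so it lies in a Levi subgroup of $P$ by Theorem~\ref{thm:serre}. This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
Each simple factor of $S$ has the type of $H$, so $S\ne G$. By Proposition~\ref{prop:add}, $S$ is generated by the groups $\exp(k\log u)$, where $u$ runs over the non-trivial central elements of the Sylow $p$-subgroups of $\rho(\Gamma)$. Automorphisms and Steinberg endomorphisms of $G$ permute the good $A_1$ subgroups. By the uniqueness in (E2), those that stabilise $\rho(\Gamma)$ permute the groups $\exp(k\log u)$.
\end{proof}

A $G$-cr subgroup containing a distinguished unipotent element is $G$-ir, because a proper Levi subgroup centralises a non-central torus (compare \cite[Lem.~3.1]{BBMR}). The remaining results follow from this and the next statement.

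\begin{prop}\label{prop:dist}
Suppose $p$ is good for $G$ and $q>p$. Let $\rho\colon\SL_2(q)\to G$ be a homomorphism, and let $\F_{q_0}\subseteq\F_q$. If $\rho(\SL_2(q_0))$ contains a distinguished unipotent element $u$ of $G$, then it is $G$-irreducible.
\end{prop}

\begin{proof}
By \S\ref{sub:red} we may assume that $G$ is simple and simply connected. Suppose $p$ is very good. The group $\rho(x(\F_q))$ contains a conjugate of $u$, so it is low by Lemma~\ref{lem:heights}(i). By Corollary~\ref{cor:sl2}, $\rho(\SL_2(q_0))$ is $G$-cr, hence $G$-ir.

Otherwise $G=\SL_{mp}$. Then $u$ has a single Jordan block and order $p$, so $m=1$ and the natural module is uniserial for $\SL_2(q)$. Suppose two simple $\SL_2(q)$-modules have a non-split extension. As $q>p$, their highest weights have digits in some position that add up to $p-2$, and digits in the cyclically next position that differ by $1$ \cite[Cor.~4.5]{AJL}. So their dimensions add up to more than $p$. Hence the natural module is simple. Its dimension is $p$, so it is a Frobenius twist of $L(p-1)$, and it remains simple for $\SL_2(q_0)$.
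\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist} and Corollary~\ref{cor:korhonen}]
Theorem~\ref{thm:dist}(ii) follows from Theorem~\ref{thm:main}(i).

For the rest we use the following result. If $K$ is connected reductive and $\sigma$ is the identity or a $q$-Frobenius endomorphism, then each element of order $p$ in $K_\sigma$ lies in a $\sigma$-stable subgroup of type $A_1$. This is \cite[Thms.~0.1,~0.2]{testerman} when $p$ is good for $K$, and \cite[Thm.~5.1]{PST} otherwise; the exception in the latter has $p=3$.

In Theorem~\ref{thm:dist}(i), write $u=\rho(v)$ with $v\in H(q)$ of order $p$. Then $v$ lies in an $A_1$ subgroup of $H$ defined over $\F_q$, hence in the image of a homomorphism $\SL_2(q)\to H(q)$. Apply Proposition~\ref{prop:dist} with $q_0=q$.

In Corollary~\ref{cor:korhonen}, the same result gives a homomorphism of algebraic groups $\SL_2\to K$ and a power $q_0$ of $p$ such that the image of $\SL_2(q_0)$ lies in $K_\sigma$ and contains the distinguished element. Apply Proposition~\ref{prop:dist} to the restriction to $\SL_2(q_0^2)$.
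\end{proof}

\end{document}
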